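\documentclass[reqno,11pt]{amsart}
\usepackage{a4wide,amsmath,amssymb,esint}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lm}[Th]{Lemma}
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Ca}[Th]{Corollary}
\newtheorem*{Problem}{Problem}
\theoremstyle{definition}
\newtheorem{Example}[Th]{Example}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\W}{W^1_p(X)}
\newcommand{\CN}{\operatorname{CN}}
\newcommand{\BSN}{\operatorname{BSN}}
\newcommand{\BN}{\operatorname{BN}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\lip}{\operatorname{lip}}
\newcommand{\dist}{\operatorname{dist}}

\title[A short proof of the trace theorem]{A short proof of the trace theorem for
Sobolev spaces on lower content regular sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $X$ be a complete metric space with a uniformly locally doubling measure and a weak
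local $(1,p)$-Poincar\'e inequality, $1<p<\infty$. Tyulenev described the traces of $\W$ on
closed lower codimension-$\theta$ content regular sets, $\theta<p$, by functionals of
Calder\'on, Brudnyi--Shvartsman and Besov type. We give a short proof: the extension is a
single weighted average, and the trace inequality follows from Fubini's theorem. One
implication of the original statement is false, since a function with finite Besov-type
functional need not be a trace. We give a counterexample on the line and a corrected
criterion. The other assertions are proved in full generality.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

The restrictions of Sobolev functions to an Ahlfors--David regular set can be described by
means of one measure on that set. If the dimension of the set changes with the location and
the scale, it is natural to use a sequence of measures, one for each scale. Tyulenev \cite{T}
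carried out this programme in metric measure spaces. The present paper gives a short route to
his results. References to \cite{T} are to the arXiv version.

Throughout, $(X,d)$ is a complete separable metric space, $B_r(x)$ is a closed ball, and
$\mu$ is a Borel regular measure which is finite and positive on balls. Given
$p\in(1,\infty)$, the space is called \emph{$p$-admissible} if for every $R>0$ there are
$C,\lambda\ge1$ such that
\[
\mu(B_{2r}(x))\le C\mu(B_r(x)),\qquad
\fint_{B_r(x)}|F-F_{B_r(x)}|\,d\mu\le Cr\Bigl(\fint_{B_{\lambda r}(x)}(\lip F)^p\,d\mu\Bigr)^{1/p}
\]
for all $x\in X$, $r\in(0,R]$ and Lipschitz $F$. Here $F_B$ is the $\mu$-average over $B$,
and $\lip F$ is the pointwise upper Lipschitz constant. The Sobolev space $\W$ has the norm
$\|F\|_{\W}=\|F\|_{L_p(\mu)}+\||DF|\|_{L_p(\mu)}$, where $|DF|$ is the minimal $p$-weak upper
gradient. The Sobolev $p$-capacity is denoted by $C_p$.

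\textbf{Statement of the problem.}
For $F\in\W$ put $\overline F(x):=\varlimsup_{r\to0}F_{B_r(x)}$. The \emph{sharp trace} of
$F$ on a closed set $S$ is $\overline F|_S$ modulo sets of capacity zero. If $\m$ is a
measure with support $S$ which vanishes on such sets, the \emph{$\m$-trace} is
$\overline F|_S$ modulo $\m$-null sets. The resulting spaces $\W|_S$ and $\W|_S^{\m}$ carry
the quotient norms.

\begin{Problem}
Describe these two spaces and their norms intrinsically, and find bounded linear right
inverses of the two trace operators.
\end{Problem}

\textbf{Previously known results.}
\begin{itemize}
\item[(R1)] Shvartsman treated regular sets of codimension zero in metric spaces
\cite{Shv1}, and arbitrary closed subsets of $\mathbb R^n$ for $p>n$ \cite{Shv2}. Porous
Ahlfors regular sets were treated by Saksman and Soto \cite{SS}.
\item[(R2)] Vodop'yanov and Tyulenev \cite{VT} used regular sequences of measures to solve
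the problem for thick subsets of $\mathbb R^n$.
\item[(R3)] The closest work is \cite{T}, which contains the only proof known to us in the
generality considered here. Its extension operator is built from partitions of unity at all
scales. Its trace inequality rests on a Hedberg--Wolff inequality for Riesz potentials, and
the trace of the extension is identified by means of reflexivity and Mazur's lemma.
\item[(R4)] Chikalov \cite{Chi} recently obtained analogues for Besov and Lizorkin--Triebel
spaces of smoothness less than one on $\mathbb R^n$.
\end{itemize}

\textbf{Aims of the paper.}
We reprove the main trace theorem of \cite{T} (Theorem 1.4 there), with one necessary
correction, together with its three companion theorems. No result of \cite{T} is used.

\textbf{Statements of the main results.}
Let $\theta\ge0$. Write $\mathcal H_{\theta,r}(E)$ for the infimum of
$\sum_i r_i^{-\theta}\mu(B_{r_i}(x_i))$ over countable covers of $E$ by balls with $r_i<r$.
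A set $S$ is \emph{lower codimension-$\theta$ content regular}, written
$S\in\mathcal{LCR}_\theta(X)$, if
$\mathcal H_{\theta,r}(S\cap B_r(x))\ge\lambda_S r^{-\theta}\mu(B_r(x))$ for some
$\lambda_S>0$ and all $x\in S$, $r\in(0,1]$.

A sequence of measures $\{\m_k\}_{k\ge0}$ is \emph{$\theta$-regular on $S$}, with parameter
$\epsilon\in(0,1)$, if there are $C_1,C_2,C_3>0$ such that for all $k,j\ge0$:
\begin{itemize}
\item[(M1)] $\operatorname{supp}\m_k=S$;
\item[(M2)] $\m_k(B_r(x))\le C_1r^{-\theta}\mu(B_r(x))$ for $x\in X$ and $0<r\le\epsilon^k$;
\item[(M3)] $\m_k(B_r(x))\ge C_2r^{-\theta}\mu(B_r(x))$ for $x\in S$ and $\epsilon^k\le r\le1$;
\item[(M4)] $\m_k=w_k\m_0$, where $C_3^{-1}\epsilon^{\theta j}\le w_k/w_{k+j}\le C_3$ holds
$\m_0$-a.e.
\end{itemize}
It is \emph{strongly $\theta$-regular} if, in addition,
\begin{itemize}
\item[(M5)] for every Borel set $E\subset S$ and $\m_0$-a.e.\ $x\in E$,
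\[
\varlimsup_{k\to\infty}\frac{\m_k(E\cap B_{\epsilon^k}(x))}{\m_k(B_{\epsilon^k}(x))}>0.
\]
\end{itemize}
The first result only shows where the others apply, and is not used in their proofs.

\begin{Th}\label{Th.exist}
Let $\mu$ be uniformly locally doubling and let $S$ be closed and nonempty. If
$S\in\mathcal{LCR}_\theta(X)$, then $S$ carries a strongly $\theta$-regular sequence with any
prescribed $\epsilon\in(0,\frac1{10}]$. If $S$ carries a $\theta$-regular sequence, then
$S\in\mathcal{LCR}_\theta(X)$.
\end{Th}

From now on we fix the following data:
\begin{itemize}
\item[(D1)] $p\in(1,\infty)$ and a $p$-admissible space $X$;
\item[(D2)] $\theta\in[0,p)$, a closed nonempty set $S$, and a $\theta$-regular sequence
$\{\m_k\}$ on $S$ with $\epsilon\le\frac1{10}$;
\item[(D3)] numbers $c\ge3/\epsilon$ and $\sigma\in(0,\epsilon/16]$.
\end{itemize}
The range of $\sigma$ contains the range $\sigma<\epsilon^2/(4c)$ of \cite{T}.

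Put $k(r):=\max\{k\in\mathbb Z:r\le\epsilon^k\}$ and
$\E_\m(f,G):=\inf_{a\in\mathbb R}\fint_G|f-a|\,d\m$. For $f\in L_1^{loc}(\m_0)$ let
\[
f^\sharp(x):=\sup\bigl\{r^{-1}\E_{\m_{k(r)}}(f,B_{2r}(x)):0<r\le1,\ B_r(x)\cap S\ne\emptyset\bigr\},
\]
where $\sup\emptyset=0$. The \emph{Calder\'on} and \emph{Brudnyi--Shvartsman functionals} are
\begin{align*}
\CN(f)&:=\|f\|_{L_p(\m_0)}+\|f^\sharp\|_{L_p(\mu)},\\
\BSN(f)&:=\|f\|_{L_p(\m_0)}+\sup\Bigl(\sum_i\frac{\mu(B_{r_i}(x_i))}{r_i^p}\,
\E_{\m_{k(r_i)}}(f,B_{2cr_i}(x_i))^p\Bigr)^{1/p}.
\end{align*}
The last supremum is over finite disjoint families of balls $B_{r_i}(x_i)$ with $r_i\le1$ and
$B_{cr_i}(x_i)\cap S\ne\emptyset$.

Let $S_r(\sigma)$ be the set of $y\in S$ such that $B_r(y)\setminus S$ contains a ball of
radius $\sigma r$. This set is analytic, hence measurable. For $k\ge1$ put
\[
P_k:=\epsilon^{k(\theta-p)}\int_{S_{\epsilon^k}(\sigma)}\E_{\m_k}(f,B_{\epsilon^k}(y))^p\,d\m_k(y),
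\]
and let $Q_k$ be the same expression with the integral taken over all of $S$. The
\emph{Besov functional} $\BN$ and an auxiliary quantity $Q$ are defined by
\[
\BN(f):=\|f\|_{L_p(\m_0)}+\|f^\sharp\|_{L_p(S,\mu)}+\Bigl(\sum_{k\ge1}P_k\Bigr)^{1/p},
\qquad Q(f):=\sup_{k\ge1}Q_k^{1/p}.
\]

\begin{Th}[Main theorem]\label{Th.main}
If $\{\m_k\}$ is strongly $\theta$-regular, then for $f\in L_1^{loc}(\m_0)$ the following are
equivalent:
\begin{itemize}
\item[(i)] $f\in\W|_S^{\m_0}$;
\item[(ii)] $\CN(f)<\infty$;
\item[(iii)] $\BSN(f)<\infty$;
\item[(iv)] $\BN(f)<\infty$ and $Q(f)<\infty$.
\end{itemize}
With or without {\rm(M5)}, every $f\in\W|_S^{\m_0}$ satisfies
\begin{equation}\label{eq.norms}
\|f\|_{\W|_S^{\m_0}}\approx\CN(f)\approx\BSN(f)\approx\BN(f)\approx\BN(f)+Q(f),
\end{equation}
with constants independent of $f$.
\end{Th}

\emph{In \cite{T}, condition {\rm(iv)} is stated as $\BN(f)<\infty$ alone. In that form the
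theorem is false.} Example \ref{Ex.counter} exhibits a function on a compact subset of
$\mathbb R$ which has $\BN(f)<\infty$ for every $\sigma$ and is not a trace. Accordingly, the
comparison with $\BN(f)$ alone in \eqref{eq.norms} cannot be extended to functions that are
not traces. In \cite{T} the extension is estimated by $\BN(f)$ only under the hypothesis
$\CN(f)<\infty$, and this hypothesis is not removed later. Apart from this false implication,
Theorem \ref{Th.main} contains the whole original statement. The condition on $Q$ is automatic
in the two classical cases of Example \ref{Ex.classical}.

\begin{Th}\label{Th.sharp}
A Borel function $f:S\to\mathbb R$ belongs to $\W|_S$ if and only if
\begin{itemize}
\item[(A)] its $\m_0$-equivalence class belongs to $\W|_S^{\m_0}$, and
\item[(B)] $\fint_{B_{\epsilon^k}(y)}|f-f(y)|\,d\m_k\to0$ as $k\to\infty$, for all $y\in S$
outside a set of capacity zero.
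\end{itemize}
For such $f$, the norm $\|f\|_{\W|_S}$ is comparable to the quantities in \eqref{eq.norms}.
\end{Th}

\begin{Th}\label{Th.ext}
The natural map $I:\W|_S\to\W|_S^{\m_0}$ is an isometric isomorphism. The $\m_0$-trace
operator has a bounded linear right inverse $\Ext$, and $\Ext\circ I$ is a bounded linear
right inverse of the sharp trace operator.
\end{Th}

Neither of the last two theorems requires (M5).

\textbf{The main ideas and their sources.}
\begin{itemize}
\item We interpolate the measures $\m_k$ linearly in the scale. Up to a cutoff, the extension
at $x$ is then one average of $f$ at radius $\dist(x,S)$, and its derivative is controlled by
one identity (Lemma \ref{Lm.lip}). With a fixed doubling measure, such averages were used for
Lipschitz extension by A.~and Yu.~Brudnyi \cite{BrBr} and, with a Lipschitz kernel, by Bru\`e,
Di Marino and Stra \cite{BDS}. The idea of stopping the construction at a small scale and
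passing to the limit comes from \cite{T}. The use of holes to estimate $\BN$ comes from
\cite{VT,T}.
\item Since the inequality $\theta<p$ is strict, potential theory can be replaced by
telescoping and Fubini's theorem. Arguments of this kind are familiar in trace theory; see
\cite{Maly,EGKS}. As in \cite{T}, the one deep input is the Keith--Zhong theorem.
\item Keeping the scale as a free parameter in the trace inequality identifies the trace of
the extension directly. Condition (M5) is used once, on a level set.
\end{itemize}

\textbf{Organization of the paper.}
Section 2 lists the background. Section 3 deals with regular sequences; its second half proves
Theorem \ref{Th.exist} and may be skipped. Section 4 constructs the extension, Section 5
compares the functionals, and Section 6 proves the trace inequalities. Section 7 assembles the
proofs, and Section 8 contains the examples.

\section{Preliminaries}

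\subsection{Geometric background}
Constants in $\lesssim$ and $\approx$ depend only on (D1)--(D3), and on the constants in any
hypothesis written with these symbols. All radii in our estimates are bounded by such a
constant. Hence we may use freely that $\mu(B_r(x))\approx\mu(B_s(y))$ when $r\approx s$ and
$d(x,y)\lesssim r$, and that a ball is covered by boundedly many balls of any comparable
radius. Closed balls are compact. We also use the $5r$-covering lemma and the local
Hardy--Littlewood maximal theorem \cite[Chapter 3]{HKST}. Put
\[
\rho(x):=\dist(x,S),\qquad U_r:=\{x\in X:\rho(x)\le r\}.
\]
Thus $B_r(x)$ meets $S$ exactly when $\rho(x)\le r$.

\subsection{Sobolev calculus}
The space $\W$ coincides with the Newtonian space \cite{AGS}. We need the following published
facts.

\begin{Prop}\label{Prop.facts}
\begin{itemize}
\item[(1)] If locally Lipschitz functions $F_j$ converge to $F$ in $L_p(\mu)$ and
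$L:=\varliminf_j\|\lip F_j\|_{L_p(\mu)}<\infty$, then $F\in\W$ and
$\||DF|\|_{L_p(\mu)}\le L$ \cite{AGS,HKST}.
\item[(2)] There are $q<p$, $r_0>0$ and $\lambda\ge1$ such that, for $F\in\W$, $x\in X$ and
$r\le r_0$, inequality \eqref{eq.PI} below holds with $|DF|$ in place of $g$
(\cite{KZ}; the local form is \cite[Theorem 5.3]{BB18}).
\item[(3)] The capacity $C_p$ is countably subadditive, and a set of capacity zero lies in
open sets of arbitrarily small capacity \cite[Chapters 1 and 5]{BB}. For $F\in\W$, every point
outside a set of capacity zero is a Lebesgue point of $\overline F$ \cite[Theorem 7.1]{BB18}.
\end{itemize}
\end{Prop}

By H\"older's inequality we may assume $\max\{1,\theta\}<q<p$. With $g:=|F|+|DF|$ we have
\begin{equation}\label{eq.PI}
\fint_{B_r(x)}|F-F_{B_r(x)}|\,d\mu\lesssim r\Bigl(\fint_{B_{\lambda r}(x)}g^q\,d\mu\Bigr)^{1/q}
\end{equation}
for all $r\lesssim1$, because for $r>r_0$ the left side is at most $2\fint_{B_r(x)}|F|\,d\mu$.

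\section{Regular sequences of measures}

\subsection{Elementary properties}
Define measures $\nu_r$, $r>0$, as follows: $\nu_{\epsilon^k}=\m_k$, the map $r\mapsto\nu_r$
is affine on each interval $[\epsilon^{k+1},\epsilon^k]$, and $\nu_r=\m_0$ for $r\ge1$. By
(M4), $\nu_r\approx\m_{k(r)}$ for $r\le1$.

\begin{Lm}\label{Lm.nu}
\begin{itemize}
\item[(a)] $\m_0\lesssim\nu_r\lesssim r^{-\theta}\m_0$, and $\nu_r\lesssim\nu_s$ if $s\lesssim r$.
\item[(b)] If $s\approx r$, then $|\nu_r-\nu_s|\lesssim r^{-1}|r-s|\,\nu_r$ as measures.
\item[(c)] If $s\lesssim r$, then $\nu_r(B_s(x))\lesssim s^{-\theta}\mu(B_s(x))$ for all $x\in X$.
\item[(d)] If $s\approx r$ and $\rho(x)\le s/2$, then $\nu_r(B_s(x))\approx r^{-\theta}\mu(B_r(x))$.
\end{itemize}
\end{Lm}

\begin{proof}
Part (a) restates (M4). On $(\epsilon^{k+1},\epsilon^k)$ we have
$|d\nu_r/dr|\le(\m_k+\m_{k+1})/(\epsilon^k-\epsilon^{k+1})\lesssim\nu_r/r$, which gives (b).
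For $s\le1$, part (c) follows from $\nu_r\lesssim\m_{k(s)}$ and (M2); a larger ball is covered
by boundedly many unit balls. In (d), the upper bound is (c). For the lower bound, note that
$B_s(x)$ contains a ball of radius $s':=\min\{s/2,1\}$ centred on $S$, and apply (M3) to
$\m_{k(s')+1}\approx\nu_r$.
\end{proof}

For a measurable function $h\ge0$, a Borel set $G$ and $s\lesssim r$, Fubini's theorem and
doubling now give
\begin{align}
\int_G\fint_{B_s(y)}h\,d\mu\,d\nu_r(y)&\lesssim s^{-\theta}\int_{\{\dist(\cdot,G)\le s\}}h\,d\mu,
\label{eq.F1}\\
\int_{U_r}\fint_{B_{2r}(x)}h\,d\nu_r\,d\mu(x)&\lesssim r^\theta\int_Sh\,d\nu_r.\label{eq.F2}
\end{align}
Indeed, in \eqref{eq.F1} the value $h(x)$ receives weight at most
$C\nu_r(B_s(x))/\mu(B_s(x))\lesssim s^{-\theta}$, by (c). In \eqref{eq.F2} we have
$\nu_r(B_{2r}(x))\approx r^{-\theta}\mu(B_{2r}(y))$ for $y\in B_{2r}(x)$, by (d).

Fix $f\in L_1^{loc}(\m_0)$. For $r>0$ with $r\ge\rho(x)$ put
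\[
\omega(x,r):=\E_{\nu_r}(f,B_{2r}(x)).
\]
By (a) and (d), enlarging the ball by a bounded factor can decrease $\omega$ by at most a
bounded factor:
\begin{equation}\label{eq.mono}
\omega(x,r)\lesssim\omega(x',r')\qquad\text{if }\ \rho(x)\le r\ \text{ and }\
r+d(x,x')\le r'\lesssim r.
\end{equation}
The oscillations in the definitions of $f^\sharp$, $\BSN$ and $\BN$ are comparable to
$\omega(x,r)$, $\omega(x_i,cr_i)$ and $\omega(y,\epsilon^k/2)$, respectively.

Terms of order zero will be handled by the maximal function
\[
Mf(x):=\sup\Bigl\{\fint_{B_{2r}(x)}|f|\,d\nu_r:r>0,\ \rho(x)\le r\le c+1\Bigr\}.
\]

\begin{Lm}\label{Lm.max}
$\|Mf\|_{L_p(\mu)}\lesssim\|f\|_{L_p(\m_0)}$.
\end{Lm}

\begin{proof}
Clearly $M$ is bounded from $L_\infty(\m_0)$ to $L_\infty(\mu)$. By (a) and (d),
\[
Mf(x)\lesssim\sup_{0<r\le2c+2}\frac1{\mu(B_r(x))}\int_{B_r(x)}|f|\,d\m_0 .
\]
So $M$ is of weak type $(1,1)$ by the $5r$-covering lemma. Apply the Marcinkiewicz
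interpolation theorem.
\end{proof}

\subsection{Proof of Theorem \ref{Th.exist}}
Suppose that $S$ carries a $\theta$-regular sequence. The proof of Lemma \ref{Lm.nu} used only
doubling and (M1)--(M4). If $x\in S$, $r\le1$, and balls $B_i$ of radii $r_i<r$ cover
$S\cap B_r(x)$, then
\[
r^{-\theta}\mu(B_r(x))\lesssim\nu_r(B_r(x))\le\sum_i\nu_r(B_i)\lesssim\sum_ir_i^{-\theta}\mu(B_i).
\]
Thus $S\in\mathcal{LCR}_\theta(X)$.

For the converse we use Frostman's construction on Christ's tree \cite{Christ}, as in
\cite{T}. Distributing the mass from the top down makes (M5) a consequence of martingale
convergence. Constants may now depend on $\lambda_S$.

\textit{Step 1. The tree.}
The vertices of level $k\ge0$ are the points of a maximal $\epsilon^k$-separated subset of
$S$. The parent of a vertex of level $k+1$ is a nearest vertex of level $k$. A vertex of level
$k$ has finitely many children, at least one, and its descendants lie within
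$\frac{10}9\epsilon^k$ of it. Let $\Xi$ be the space of infinite branches
$\xi=(\xi_0,\xi_1,\dots)$, let $[v]$ be the set of branches through $v$, and put
$\pi(\xi):=\lim_k\xi_k$. A diagonal argument shows that $\pi$ maps $\Xi$ onto $S$.

Let $v$ have level $k$. If a vertex of deeper level, or a point $\pi(\xi)$, is within
$\epsilon^k/3$ of $v$, then its ancestor of level $k+1$ is within
$\epsilon^k/3+\epsilon^k/9<\epsilon^k/2$ of $v$, and so is a child of $v$. This has two
consequences. First, $S\cap B_{\epsilon^k/3}(v)\subset\pi[v]$. Second, let $N(v)$ be the union
of the balls $B_{\epsilon^j/8}(w)$, where $w$ runs over $v$ and its descendants and $j$ is the
level of $w$. Two such balls can meet only if one vertex equals or descends from the other.
Hence the sets $N(v)$ of a given level are disjoint. Writing $v'$ for the children of $v$, we
get
\[
h(v):=\epsilon^{-k\theta}\mu(N(v))\approx\epsilon^{-k\theta}\mu(B_{\epsilon^k}(v)),
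\qquad\sum_{v'}h(v')\le\epsilon^{-\theta}h(v).
\]

\textit{Step 2. The measures.}
Let $H(v)$ be the infimum of $\sum h(w)$ over finite partitions of $[v]$ into sets $[w]$,
where each $w$ is $v$ or a descendant of $v$. If $w$ has level $j$, then $\pi[w]$ is covered
by boundedly many balls of radius $\epsilon^j/4$. So content regularity on
$B_{\epsilon^k/3}(v)$ gives $H(v)\approx h(v)$. Also $H(v)=\min\{h(v),\sum_{v'}H(v')\}$, whence
\[
\gamma(v):=H(v)\Big/\sum_{v'}H(v')\in[\epsilon^\theta,1].
\]
Define a measure $\mathfrak n_k$ on $\Xi$ by giving mass $H(v)$ to each $[v]$ of level $k$ and
then repeatedly dividing the mass among the children in proportion to $H$. Then
$\mathfrak n_k[w]\le H(w)$ for $w$ of level at least $k$, and
$\mathfrak n_k=\gamma(v)\mathfrak n_{k+1}$ on $[v]$ for $v$ of level $k$. Put
$\m_k:=\pi_*\mathfrak n_k$.

\textit{Step 3. Verification.}
We have $\epsilon^\theta\m_{k+1}\le\m_k\le\m_{k+1}$, which gives (M4). A ball of radius
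$r\le\epsilon^k$ meets boundedly many sets $\pi[w]$ of level $k(r)\ge k$, which gives (M2).

Let $x=\pi(\xi)$, $\epsilon^k\le r\le1$ and $j:=k(r)+2\le k+2$. Then
$\pi[\xi_j]\subset B_r(x)$ and $\m_k\ge\epsilon^{2\theta}\m_j$. On $[\xi_j]$ the measure
$\mathfrak n_j$ is a constant multiple of $\mathfrak n_0$, with mass
$H(\xi_j)\approx r^{-\theta}\mu(B_r(x))$. Therefore, for every Borel set $E\subset S$,
\[
\m_k(E\cap B_r(x))\gtrsim\frac{\mu(B_r(x))}{r^\theta}\cdot
\frac{\mathfrak n_0([\xi_j]\cap\pi^{-1}E)}{\mathfrak n_0[\xi_j]}.
\]
The choice $E=S$ gives (M3), and then (M1) follows by (M4). By martingale convergence, the
last ratio tends to $1$ as $j\to\infty$ for $\mathfrak n_0$-a.e.\ $\xi\in\pi^{-1}E$. Taking
$r=\epsilon^k$ and using (M2), we obtain (M5). \qed

\section{Extension operator}

For $r>0$ with $r\ge\rho(x)$ define a measure and the corresponding average by
\[
\kappa_{x,r}:=(2r-d(x,\cdot))_+\,\nu_r,\qquad
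A(x,r):=\frac1{\kappa_{x,r}(X)}\int f\,d\kappa_{x,r}.
\]
The density of $\kappa_{x,r}$ is at most $2r$, and it is at least $r/2$ on a ball of radius
$r/2$ centred on $S$. By Lemma \ref{Lm.nu}(d),
$\kappa_{x,r}(X)\approx r\nu_r(B_{2r}(x))\approx r\nu_r(B_{4r}(x))$. Hence
$|A(x,r)-a|\lesssim\fint_{B_{2r}(x)}|f-a|\,d\nu_r$ for every $a\in\mathbb R$. For $r\le1$ it
follows that
\begin{equation}\label{eq.A}
|A(x,r)|\lesssim Mf(x),\qquad\fint_{B_{4r}(x)}|f-A(x,r)|\,d\nu_r\lesssim\omega(x,2r).
\end{equation}

\begin{Lm}\label{Lm.lip}
If $\rho(x)\le r\le1$, $\rho(x')\le r'$ and $\delta:=d(x,x')+|r-r'|\le r/2$, then
\[
|A(x',r')-A(x,r)|\lesssim\frac\delta r\,\omega(x,2r).
\]
\end{Lm}

\begin{proof}
Put $\kappa:=\kappa_{x,r}$ and $\kappa':=\kappa_{x',r'}$. Both are concentrated on
$B_{4r}(x)$. The two tent functions differ by at most $2\delta$, so Lemma \ref{Lm.nu}(b) gives
$|\kappa'-\kappa|\lesssim\delta\nu_r$. Since $f-A(x,r)$ has integral zero with respect to
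$\kappa$,
\[
A(x',r')-A(x,r)=\frac1{\kappa'(X)}\int\bigl(f-A(x,r)\bigr)\,d(\kappa'-\kappa).
\]
It remains to use $\kappa'(X)\approx r\nu_r(B_{4r}(x))$ and \eqref{eq.A}.
\end{proof}

Put $\tau:=\epsilon/8$. \emph{From now on $t$ runs through the numbers $2^{-j}\tau$, $j\ge0$.}
With $\rho_t:=\max\{\rho,t\}$, define
\[
f^t(x):=\Bigl(1-\frac{\rho(x)}\tau\Bigr)_+A(x,\rho_t(x)),\qquad
J_t(f):=\Bigl(\int_{U_\tau}\Bigl(\frac{\omega(x,2\rho_t(x))}{\rho_t(x)}\Bigr)^p\,d\mu(x)\Bigr)^{1/p}.
\]
The function $f^t$ depends linearly on $f$.

\begin{Th}\label{Th.Ext}
Let $f\in L_p(\m_0)$ and $\sup_tJ_t(f)<\infty$.
\begin{itemize}
\item[(1)] The functions $f^t$ are locally Lipschitz and form a bounded family in $\W$. As
$t\to0$ they converge in $L_p(\mu)$ to a function $\Ext f\in\W$, and
\[
\|\Ext f\|_{\W}\lesssim\|f\|_{L_p(\m_0)}+\varliminf_{t\to0}J_t(f).
\]
\item[(2)] For $\m_0$-a.e.\ $y\in S$ the finite limit $f^0(y):=\lim_{t\to0}f^t(y)$ exists, and
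\begin{equation}\label{eq.Leb}
\lim_{r\to0}\fint_{B_r(y)}|f-f^0(y)|\,d\nu_r=0.
\end{equation}
\end{itemize}
\end{Th}

\begin{proof}
(1) The functions $\rho$ and $\rho_t$ are $1$-Lipschitz. For fixed $t$, both $A(x,\rho_t(x))$
and $\omega(x,2\rho_t(x))$ are locally bounded on $U_1$. By Lemma \ref{Lm.lip} and
\eqref{eq.A}, $f^t$ is locally Lipschitz and
\[
|f^t|+\lip f^t\lesssim Mf+\omega(\cdot,2\rho_t)/\rho_t\quad\text{on }U_\tau .
\]
The left side vanishes off $U_\tau$. By Lemma \ref{Lm.max}, its norm in $L_p(\mu)$ is at most
$C(\|f\|_{L_p(\m_0)}+J_t(f))$.

Next, $f^t=f^{t/2}$ off $U_t$. On $U_t$ we have $\rho_t=t$ and $\rho_{t/2}\in[t/2,t]$, so
Lemma \ref{Lm.lip} gives
\begin{equation}\label{eq.step}
|f^t(x)-f^{t/2}(x)|\lesssim\omega(x,2t),\qquad x\in U_t.
\end{equation}
Hence $\|f^t-f^{t/2}\|_{L_p(\mu)}\lesssim tJ_t(f)$, which is summable in $t$. Now (1) follows
from Proposition \ref{Prop.facts}(1).

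(2) If $y\in S$ and $x\in B_t(y)$, then $\omega(y,t)\lesssim\omega(x,2t)$ by \eqref{eq.mono}.
Average over $x$, and use $\m_0\lesssim\nu_t$ and \eqref{eq.F1}:
\[
\int_S\omega(y,t)^p\,d\m_0(y)\lesssim t^{-\theta}\int_{U_t}\omega(x,2t)^p\,d\mu(x)
\le t^{p-\theta}J_t(f)^p.
\]
Since $\theta<p$, we get $\sum_t\omega(y,t)<\infty$ for $\m_0$-a.e.\ $y$. At such a point,
$f^t(y)=A(y,t)$ converges by \eqref{eq.step}. For $2t<r\le4t$, Lemma \ref{Lm.nu} and
\eqref{eq.A} bound the average in \eqref{eq.Leb} by $C(\omega(y,2t)+|f^t(y)-f^0(y)|)$, which
tends to zero.
\end{proof}

\section{Comparison of the trace functionals}

\begin{Prop}\label{Prop.BSN}
$\sup_tJ_t(f)\lesssim\BSN(f)\lesssim\CN(f)$.
\end{Prop}

\begin{proof}
Apply the $5r$-covering lemma to the balls $B_{\rho_t(x)/6}(x)$, $x\in U_\tau$. We obtain
disjoint balls $B_i=B_{r_i}(x_i)$ with $\rho_t(x_i)=6r_i$ such that the $5B_i$ cover $U_\tau$.
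Every finite subfamily is allowed in the definition of $\BSN$. For $x\in5B_i$ we have
$r_i\le\rho_t(x)\le11r_i$, so that $2\rho_t(x)+d(x,x_i)\le27r_i\le cr_i$. By \eqref{eq.mono},
\[
J_t(f)^p\lesssim\sum_i\mu(5B_i)\,r_i^{-p}\,\omega(x_i,cr_i)^p\lesssim\BSN(f)^p.
\]

For the second inequality, let $r\le1$, $\rho(z)\le cr$ and $x\in B_r(z)$. By \eqref{eq.mono},
$\omega(z,cr)\lesssim\omega(x,(c+1)r)$. The right side is at most $Crf^\sharp(x)$ if
$(c+1)r\le1$, and at most $Mf(x)\le(c+1)rMf(x)$ otherwise. Therefore
\[
\mu(B_r(z))\,r^{-p}\,\omega(z,cr)^p\lesssim\int_{B_r(z)}(f^\sharp+Mf)^p\,d\mu.
\]
Sum over a disjoint family and use Lemma \ref{Lm.max}.
\end{proof}

\begin{Prop}\label{Prop.BN}
$\sup_tJ_t(f)\lesssim\BN(f)+Q(f)\lesssim\CN(f)$. If $\CN(f)<\infty$, then also
$\varlimsup_{t\to0}J_t(f)\lesssim\BN(f)$.
\end{Prop}

\begin{proof}
For $k\ge1$ put $h_k(y):=\omega(y,\epsilon^k/2)^p$, $y\in S$.

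\textit{Step 1. The bound by $\CN$.}
If $y\in S$ and $x\in B_{\epsilon^k}(y)$, then \eqref{eq.mono} gives
\[
h_k(y)\lesssim\omega(x,2\epsilon^k)^p\lesssim\epsilon^{kp}f^\sharp(x)^p.
\]
Averaging over $x$ and using \eqref{eq.F1}, we get $Q_k\lesssim\|f^\sharp\|^p_{L_p(\mu)}$.

If $y\in S_{\epsilon^k}(\sigma)$, then $B_{\epsilon^k}(y)\setminus S$ contains a ball of radius
$\sigma\epsilon^k$. The concentric ball of half the radius lies in
$V_k:=\{\sigma\epsilon^k/2\le\rho\le\epsilon^k\}$ and has measure comparable to
$\mu(B_{\epsilon^k}(y))$. Averaging over this smaller ball gives
\[
h_k(y)\lesssim\epsilon^{kp}\fint_{B_{\epsilon^k}(y)}\chi_{V_k}(f^\sharp)^p\,d\mu .
\]
So $P_k\lesssim\int_{V_k}(f^\sharp)^p\,d\mu$ by \eqref{eq.F1}. The sets $V_k$ have bounded
overlap, and hence $\BN(f)+Q(f)\lesssim\CN(f)$.

\textit{Step 2. The bounds for $J_t$.}
Suppose that $\rho(x)\le s$ and $\epsilon^{k+1}<8s\le\epsilon^k$. For $y\in S\cap B_{2s}(x)$ we
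have $2s+d(x,y)\le\epsilon^k/2$, so $\omega(x,2s)^p\lesssim h_k(y)$ by \eqref{eq.mono}.
Averaging over $y$ and using Lemma \ref{Lm.nu}(d), we obtain
\begin{equation}\label{eq.layer}
\Bigl(\frac{\omega(x,2s)}s\Bigr)^p\lesssim
\epsilon^{-kp}\fint_{B_{2\epsilon^k}(x)}\chi_{B_{2s}(x)}h_k\,d\m_k.
\end{equation}

First take $s=\rho(x)>0$. For $y\in S\cap B_{2s}(x)$, the ball $B_{s/2}(x)$ lies in
$B_{\epsilon^k}(y)\setminus S$, and its radius exceeds $\epsilon^{k+1}/16\ge\sigma\epsilon^k$.
So all these points $y$ belong to $S_{\epsilon^k}(\sigma)$. By \eqref{eq.F2}, the integral of
the left side of \eqref{eq.layer} over the layer $\{\epsilon^{k+1}<8\rho\le\epsilon^k\}$ is at
most $CP_k$. The layers with $k\ge1$ cover $U_\tau\setminus S$. Thus
\begin{equation}\label{eq.split}
J_t(f)^p\lesssim\sum_{k\ge1}P_k+\int_{U_t}\Bigl(\frac{\omega(x,2t)}t\Bigr)^p\,d\mu(x).
\end{equation}

Now take $s=t$ in \eqref{eq.layer}. By \eqref{eq.F2}, the last integral is at most
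$CQ_{k(8t)}$. This proves $J_t(f)\lesssim\BN(f)+Q(f)$. The same integral is also at most
$C\int_{U_t}(f^\sharp)^p\,d\mu$. If $f^\sharp\in L_p(\mu)$, this tends to
$C\int_S(f^\sharp)^p\,d\mu$ as $t\to0$, which proves the last assertion.
\end{proof}

\section{Trace inequalities}

In this section $F\in\W$ and $g=|F|+|DF|$, so that $\|g\|_{L_p(\mu)}\le\|F\|_{\W}$.

\begin{Lm}\label{Lm.trace}
For $u\in\{q,p\}$, $0<r\le1$ and every Borel set $G$,
\[
\Bigl(\int_G|\overline F(y)-F_{B_r(y)}|^u\,d\nu_r(y)\Bigr)^{1/u}\lesssim
r^{1-\theta/u}\Bigl(\int_{\{\dist(\cdot,G)\le\lambda r\}}g^u\,d\mu\Bigr)^{1/u}.
\]
\end{Lm}

\begin{proof}
Put $r_j:=2^{-j}r$. By \eqref{eq.PI} and doubling, $|F_{B_s(y)}-F_{B_{r_j}(y)}|$ is at most a
constant times the $j$th term of the series below whenever $r_{j+1}\le s\le r_j$. Hence, at
every point $y$,
\[
|\overline F(y)-F_{B_r(y)}|\lesssim
\sum_{j\ge0}r_j\Bigl(\fint_{B_{\lambda r_j}(y)}g^u\,d\mu\Bigr)^{1/u}.
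\]
By \eqref{eq.F1}, the norm of the $j$th term in $L_u(G,\nu_r)$ is at most $Cr_j^{1-\theta/u}$
times the norm of $g$ in $L_u(\{\dist(\cdot,G)\le\lambda r\},\mu)$. Since $\theta<u$, these
bounds form a convergent geometric series.
\end{proof}

\begin{Ca}\label{Ca.trace}
For $0<r\le1$ and $x\in U_r$,
\begin{gather}
\|\overline F\|_{L_p(\m_0)}\lesssim r^{-\theta/p}\|F\|_{L_p(\mu)}+r^{1-\theta/p}\|F\|_{\W},
\label{eq.interp}\\
\fint_{B_{2r}(x)}|\overline F-F_{B_{3r}(x)}|\,d\nu_r\lesssim
r\Bigl(\fint_{B_{3\lambda r}(x)}g^q\,d\mu\Bigr)^{1/q}.\label{eq.local}
\end{gather}
Consequently, $\CN(\overline F)\lesssim\|F\|_{\W}$, and $\m_0$ vanishes on sets of capacity
zero.
\end{Ca}

\begin{proof}
For \eqref{eq.interp}, apply Lemma \ref{Lm.trace} with $u=p$ and $G=X$. Use $\m_0\lesssim\nu_r$,
and note that $\int|F_{B_r(y)}|^p\,d\nu_r(y)\lesssim r^{-\theta}\|F\|_{L_p(\mu)}^p$ by Jensen's
inequality and \eqref{eq.F1}.

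For \eqref{eq.local}, apply the lemma with $u=q$ and $G=B_{2r}(x)$, and divide by
$\nu_r(G)^{1/q}\approx(r^{-\theta}\mu(G))^{1/q}$. For $y\in G$, the difference
$|F_{B_r(y)}-F_{B_{3r}(x)}|$ is bounded by the right side of \eqref{eq.local}, by
\eqref{eq.PI} on $B_{3r}(x)$. H\"older's inequality gives \eqref{eq.local}.

Thus $\overline F^{\,\sharp}(x)\lesssim\sup_{r\le3\lambda}(\fint_{B_r(x)}g^q\,d\mu)^{1/q}$. The
maximal theorem in $L_{p/q}(\mu)$ and \eqref{eq.interp} with $r=1$ give the bound for $\CN$.

Finally, if $F\ge1$ on an open set $O$, then $\overline F\ge1$ on $O$. So \eqref{eq.interp}
gives $\m_0(O)\lesssim C_p(O)$, and Proposition \ref{Prop.facts}(3) applies.
\end{proof}

In particular, both traces are well defined.

\begin{Prop}\label{Prop.Leb}
For all $y\in S$ outside a set of capacity zero,
\[
\lim_{r\to0}\fint_{B_r(y)}|\overline F-\overline F(y)|\,d\nu_r=0.
\]
\end{Prop}

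\begin{proof}
By \eqref{eq.local}, this holds at each Lebesgue point $y\in S$ of $\overline F$ at which
$r^p\fint_{B_r(y)}g^p\,d\mu\to0$. It therefore suffices to show that, for each $\delta>0$, the
set $Z$ where the upper limit of the last expression exceeds $\delta$ has capacity zero.

We use the standard covering argument (cf.\ \cite{EG}). Given $s\in(0,1)$, choose disjoint
balls $B_i$ of radii $r_i\le s$ such that the $5B_i$ cover $Z$ and
$\mu(B_i)\le\delta^{-1}r_i^p\int_{B_i}g^p\,d\mu$. The test function
$(1-\dist(\cdot,5B_i)/r_i)_+$ shows that $C_p(5B_i)\lesssim r_i^{-p}\mu(B_i)$. Hence
\[
C_p(Z)\lesssim\delta^{-1}\int_{\bigcup B_i}g^p\,d\mu,\qquad
\mu\Bigl(\bigcup_iB_i\Bigr)\le\delta^{-1}s^p\|g\|_{L_p(\mu)}^p.
\]
Let $s\to0$ and use the absolute continuity of the integral.
\end{proof}

\section{Proofs of the main results}

\begin{Lm}\label{Lm.inverse}
Let $f\in L_p(\m_0)$ and $\sup_tJ_t(f)<\infty$. Suppose that either {\rm(M5)} holds or
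$f\in\W|_S^{\m_0}$. Then $f$ is the $\m_0$-trace of $\Ext f$.
\end{Lm}

\begin{proof}
Put $F:=\Ext f$ and apply \eqref{eq.interp} to $F-f^t$. Since $f^t$ is continuous, Theorem
\ref{Th.Ext}(1) gives, for every $r\in(0,1]$,
\[
\varlimsup_{t\to0}\|\overline F-f^t\|_{L_p(\m_0)}\lesssim r^{1-\theta/p}\sup_t\|F-f^t\|_{\W}.
\]
The supremum is finite. Letting $r\to0$, we see that $\overline F=f^0$ holds $\m_0$-a.e. It
remains to prove that $f^0=f$ holds $\m_0$-a.e.

If $f$ is a trace, this follows by comparing \eqref{eq.Leb} with Proposition \ref{Prop.Leb}.

Suppose that (M5) holds, and take Borel representatives of $f$ and $f^0$. For rationals $a<b$
let $E:=\{y\in S:f(y)<a,\ f^0(y)>b\}$. By \eqref{eq.Leb}, for $\m_0$-a.e.\ $y\in E$,
\[
(b-a)\frac{\m_k(E\cap B_{\epsilon^k}(y))}{\m_k(B_{\epsilon^k}(y))}\le
\fint_{B_{\epsilon^k}(y)}|f-f^0(y)|\,d\m_k\longrightarrow0.
\]
So $\m_0(E)=0$ by (M5). Thus $f^0\le f$ a.e., and the opposite inequality follows by symmetry.
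\end{proof}

\begin{proof}[Proof of Theorem \ref{Th.main}]
Let $f\in\W|_S^{\m_0}$. Corollary \ref{Ca.trace} and Propositions \ref{Prop.BSN} and
\ref{Prop.BN} give
\[
\BSN(f)+\BN(f)+Q(f)\lesssim\CN(f)\lesssim\|f\|_{\W|_S^{\m_0}}.
\]
In particular, (ii)--(iv) hold and $\sup_tJ_t(f)<\infty$. By Lemma \ref{Lm.inverse}, Theorem
\ref{Th.Ext} and the same two propositions,
\begin{equation}\label{eq.final}
\|f\|_{\W|_S^{\m_0}}\le\|\Ext f\|_{\W}\lesssim\|f\|_{L_p(\m_0)}+\varliminf_{t\to0}J_t(f)
\lesssim\min\{\BSN(f),\BN(f)\}.
\end{equation}
This proves \eqref{eq.norms}, without (M5).

Conversely, each of (ii), (iii), (iv) implies that $f\in L_p(\m_0)$ and
$\sup_tJ_t(f)<\infty$, again by Propositions \ref{Prop.BSN} and \ref{Prop.BN}. Under (M5),
Lemma \ref{Lm.inverse} then gives (i).
\end{proof}

\begin{proof}[Proofs of Theorems \ref{Th.sharp} and \ref{Th.ext}]
A sharp trace satisfies (A) by definition and (B) by Proposition \ref{Prop.Leb}.

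Conversely, let $f$ satisfy (A) and (B), and let $F\in\W$ be \emph{any} function with
$\overline F=f$ $\m_0$-a.e. The $\m_k$-averages of $f$ and $\overline F$ over
$B_{\epsilon^k}(y)$ coincide. Outside a set of capacity zero they converge to $f(y)$ by (B),
and to $\overline F(y)$ by Proposition \ref{Prop.Leb}. So $f$ is the sharp trace of $F$.

It follows that a sharp trace and its $\m_0$-class have exactly the same extensions. Hence the
surjection $I$ is injective and isometric. The operator $\Ext$ is linear, it is bounded on
$\W|_S^{\m_0}$ by \eqref{eq.norms} and \eqref{eq.final}, and it is a right inverse of the
$\m_0$-trace operator by Lemma \ref{Lm.inverse}. All the remaining assertions follow.
\end{proof}

\section{Examples}

\begin{Example}[$\BN(f)<\infty$ does not imply that $f$ is a trace]\label{Ex.counter}
Let $X=\mathbb R$ with Lebesgue measure, $p>1$, $\theta=1$ and $\epsilon\in(0,\frac1{10}]$.
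With $\ell_n:=\frac1n-\frac1{n+1}$, put
\[
S:=\{0\}\cup\{\pm1/n:n\ge1\},\qquad
\m_k:=\sum_{n\ge1}\min\{1,\epsilon^{-k}\ell_n\}\,(\delta_{1/n}+\delta_{-1/n}),\qquad
f:=\operatorname{sgn}.
\]

\textit{The sequence is strongly $1$-regular.}
Here $r^{-\theta}\mu(B_r(x))=2$ for all balls. Conditions (M1) and (M4) are clear. Condition
(M5) holds because $\m_0(\{0\})=0$ and all other points of $S$ are isolated.

Put $h:=\epsilon^k$, and attach to the point $1/n$ the interval $(\frac1{n+1},\frac1n]$ of
length $\ell_n$. An interval of length at most $2h$ contains the attached intervals of all the
points $1/n$ lying in it, except perhaps the leftmost one. So these points have $\m_k$-mass at
most $3$. By symmetry we obtain (M2).

Now let $x\in S$, say $x\ge0$. The intervals attached to the positive points of
$S\cap B_h(x)$ cover $(x-h,x]$ if $x\ge h$, and cover $(0,h/2]$ if $x<h$. Since
$\sum_i\min\{1,a_i\}\ge\min\{1,\sum_ia_i\}$ for $a_i\ge0$, we get $\m_k(B_h(x))\ge1/2$. This
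gives (M3). In particular $S\in\mathcal{LCR}_1(\mathbb R)$.

\textit{The functional $\BN(f)$ is finite for every $\sigma>0$.}
The measures $\m_k$ are finite, $f$ is bounded and $\mu(S)=0$. So it suffices to show that
$P_k=0$ for large $k$. Let $k\ge1$ and $h=\epsilon^k$. If $\E_{\m_k}(f,B_h(y))\ne0$, then
$B_h(y)$ contains points of both signs, and hence lies in $[-2h,2h]$. A component of
$\mathbb R\setminus S$ meeting this interval has length $\ell_n$ with $\frac1{n+1}<2h$, and
then $\ell_n\le2(n+1)^{-2}<8h^2$. Therefore $y\in S_h(\sigma)$ forces $2\sigma h<8h^2$. Thus
$P_k=0$ as soon as $\epsilon^k\le\sigma/4$.

\textit{The function $f$ is not an $\m_0$-trace.}
Each point $\pm1/n$ has positive mass, and $\overline F$ is continuous for
$F\in W^1_p(\mathbb R)$. An extension of $f$ would have $\overline F(\pm1/n)=\pm1$ for all
$n$, contradicting continuity at $0$.
\end{Example}

\begin{Example}[Two cases in which $Q$ may be omitted]\label{Ex.classical}
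If $S$ is $\sigma$-porous, that is, $S_r(\sigma)=S$ for all $r\le1$, then $Q_k=P_k$. If
$\theta=0$ and $\m_k=\mu|_S$ for all $k$, then
$\E_{\m_k}(f,B_{\epsilon^k}(y))\lesssim\epsilon^kf^\sharp(y)$ on $S$, so that
$Q(f)\lesssim\|f^\sharp\|_{L_p(S,\mu)}$. In both cases $Q(f)\lesssim\BN(f)$, and condition
(iv) of Theorem \ref{Th.main} reduces to $\BN(f)<\infty$. These are the cases in which
\cite{T} recovers the criteria of Saksman and Soto \cite{SS} and of Shvartsman \cite{Shv1}, so
the correction does not affect those applications.
\end{Example}

\end{document}
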